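\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}_{\mathrm{on}}}
\newcommand{\lpopt}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\boxedtext}[1]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1}}\end{center}}

\title{Online Stochastic Matching in General Graphs:\\
A $(5/8-\eps)$-Approximation Against the Online Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study max-weight online stochastic matching under general vertex arrivals. The vertices of an arbitrary graph arrive in a known order, and each one reveals the weights of its edges to earlier vertices, drawn from a known distribution. A vertex that is not matched on arrival remains available to later vertices. Against the offline optimum, the best possible ratio for this problem is $1/2$ (Ezra, Feldman, Gravin, and Tang [EC'20]). Against the optimal online algorithm, a line of work started by Papadimitriou, Pollner, Saberi, and Wajc [EC'21] obtains better ratios in polynomial time for bipartite graphs with one offline side.

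We give a polynomial time $(5/8-\eps)$-approximation with respect to the online benchmark for all graphs under general vertex arrivals. The guarantee holds against the natural LP relaxation, for which no algorithm can exceed $2/3$. The core of the analysis is a bound on the probability that a set of vertices is fully matched. This bound tolerates the positive correlation between a vertex and its partner, and it retains a leading constant smaller than one.
\end{abstract}

\section{Introduction}

An online algorithm for a Bayesian selection problem can be measured against two benchmarks. Comparing it with the offline optimum shows how much is lost by not knowing the future. Comparing it with the optimal online algorithm shows how much is lost by running in polynomial time. For matching, the second loss is also unavoidable: Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW21} proved that the optimal online algorithm is PSPACE-hard to approximate within some constant factor below one.

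For bipartite graphs in which one side is present from the start, the two benchmarks behave quite differently. The best ratio against the offline optimum is $1/2$~\cite{FGL15}. Against the online benchmark, polynomial time algorithms have reached $0.51$~\cite{PPSW21}, $0.526$~\cite{SW21}, $1-1/e$~\cite{BDM22}, $0.652$~\cite{NSW25}, and $0.678$~\cite{BDPSW25}. In all of these results, each vertex has a single role. It either waits to be chosen, or it chooses once and leaves. In markets such as ride pooling and kidney exchange, the same participant can play both roles.

\paragraph{The general vertex arrival model.}
The vertices of a graph, which need not be bipartite, arrive in a known order. When a vertex arrives, the weights of its edges to all earlier vertices are drawn from a known joint distribution, independently of the past. We may match the new vertex irrevocably to an unmatched earlier vertex. If we do not, it stays in the graph, and a later vertex may be matched to it. The objective is the expected weight of the matching.

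Ezra, Feldman, Gravin, and Tang~\cite{EFGT20} gave a $1/2$-approximation against the offline optimum in this model, which is tight. Their guarantee carries over to the online benchmark, and we are not aware of a better published one. We show that the online benchmark allows a substantially larger ratio.

\boxedtext{\textbf{Result.} (See Theorem~\ref{thm:poly}.) For every $\eps>0$, max-weight online stochastic matching under general vertex arrivals has a $(5/8-\eps)$-approximation with respect to the online benchmark. The algorithm works on all graphs and runs in time polynomial in the input size and $1/\eps$.}

Our algorithm rounds the natural LP relaxation of the online benchmark. On a triangle, no algorithm obtains more than $2/3$ of the value of this LP. We do not close the gap between $5/8$ and $2/3$. In the one-sided bipartite special case, the ratio of~\cite{BDPSW25} remains larger than ours.

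\subsection{Our Techniques}

The LP gives each edge a value $x_e$. The \emph{load} $x_u$ of a vertex is the total value of its edges that have arrived so far, and its \emph{residual} is $d_u=1-x_u$. The constraint that distinguishes online from offline solutions says that an arriving vertex, whatever its realized weights, asks for $u$ with probability at most $d_u$.

\paragraph{Our rounding procedure.}
We match each edge with probability exactly $c=5/8$ times its LP value. When a vertex arrives, a flow computation determines how it chooses among its free neighbors. We place two caps on this choice, and they hold in every state of the matching. One limits the probability of choosing any particular neighbor. The other limits the probability of choosing anyone at all. Roughly speaking, the flow exists if every set of vertices with total residual one contains a free vertex with probability at least $c$. The analysis therefore has to bound the probability that a set $T$ is fully matched.

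\paragraph{The bound used for bipartite graphs.}
The closest earlier analysis is that of Braverman, Derakhshan, and Molina Lovett~\cite{BDM22}. They prove by induction that a set $T$ of offline vertices is fully matched with probability at most $\prod_{u\in T}x_u$. Their induction uses only a cap on the probability that a free vertex is chosen, so it does not need negative correlation. We use their idea of pairing such caps with one-sided bounds on fully matched sets.

Their inequality, however, fails under general arrivals (see Section~\ref{sec:limits}). The set $T$ may now contain both endpoints of an edge, and these become matched together. For example, if $T$ consists of many disjoint pairs, then each pair may contribute just one factor to the product. This suggests a bound of the form $\exp(-s\sum_{u\in T}d_u)$ with $s$ close to $1/2$. Such a bound gives a ratio of only about $1-e^{-1/2}<0.4$.

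\paragraph{Keeping a leading constant.}
Since we scale the LP solution, no vertex is ever matched with probability more than $c$. We show that this saving can be \emph{multiplied} with the exponential bound. For every nonempty $T$,
\begin{equation}\label{eq:intro}
\Pr[T\text{ is fully matched}]\le \gamma\exp\Big(-s\sum_{u\in T}d_u\Big),
\qquad\text{where }\gamma=\frac{25}{39}\text{ and }s=0.58 .
\end{equation}
There are two difficulties in proving this. First, the induction bounds a set in terms of its subsets, and \eqref{eq:intro} is false for the empty set. We use the fact that each round matches at most one old vertex to move weight away from the empty set, and we pay for the remaining weight using the exact marginals (Lemma~\ref{lem:core}). Second, the event that the new vertex is matched makes it more likely that its neighbors were matched in the same round. To control this effect, we prove \eqref{eq:intro} for random sets $T$ with independent elements. The effect of a round then reduces to an inequality about a single random variable in $[0,1]$ (Lemma~\ref{lem:numeric}).

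\subsection{Further Related Work}

The online constraint in our LP appears, for bipartite graphs, in the work of Torrico and Toriello~\cite{TT22} and of Papadimitriou et al.~\cite{PPSW21}. Choosing one element from a random set with prescribed marginals is a contention resolution problem~\cite{FV10}. Its solution by a flow, for an arbitrarily correlated set, is standard; see Bansal and Cohen~\cite{BC21}, and Naor, Srinivasan, and Wajc~\cite{NSW25} for its use in online rounding. Harris, Li, Raju, and Valieva~\cite{HLRV26} recently improved the rounding ratio of~\cite{NSW25} for one-sided bipartite fractional matchings to $0.68$.

General vertex arrivals have also been studied without distributional information. Wang and Wong~\cite{WW15} beat $1/2$ for unweighted fractional matching, and Gamlath et al.~\cite{GKMSW19} did so for integral matching. Saberi and Wajc~\cite{SW21} round fractional matchings in this arrival model with a ratio above $1/2$, in order to color edges online.

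\paragraph{Paper organization.}
Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:main} presents the LP, the rounding procedure, and its analysis, followed by two small examples. Section~\ref{sec:poly} implements the procedure in polynomial time. Section~\ref{sec:numeric} proves the numerical lemma used in the analysis.

\section{Preliminaries}\label{sec:prelim}

The vertices $1,\dots,n$ arrive in this order, and \emph{round $v$} is the arrival of vertex $v$. Each vertex $v$ has an explicitly given finite set $I_v$ of \emph{types}, and these sets are disjoint. A type $i\in I_v$ has a probability $p_i>0$ and a weight $w_{iu}\ge0$ for every $u<v$. A missing edge has weight zero. In round $v$, one type $i\in I_v$ is drawn according to these probabilities, independently of the other rounds, and is revealed. The algorithm may then match $v$ to a free (unmatched) vertex $u<v$ and gain $w_{iu}$.

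We write $\opt$ for the largest expected gain of an online algorithm with unbounded running time. An algorithm is an \emph{$\alpha$-approximation} if its expected gain is at least $\alpha\cdot\opt$ on every instance.

We use $[k]=\{1,\dots,k\}$ and $y^+=\max\{y,0\}$, and we write $S+u$ and $S-u$ for adding and removing an element. The indicator vector of $T$ is $\one_T$, and products of vectors are taken coordinatewise. The \emph{state} of the algorithm is its set $M$ of matched vertices. For a distribution $\mu$ over states, let
\[
\mu[T]=\Pr_{M\sim\mu}[T\subseteq M].
\]
For a set function $B:2^{[k]}\to\mathbb R$ and $a\in[0,1]^k$, let $\hB(a)=\E[B(S)]$, where $S$ contains each $u$ independently with probability $a_u$. If $B$ is nonincreasing, then $\hB$ is nonincreasing in every coordinate.

\section{General Vertex Arrivals}\label{sec:main}

\subsection{The Algorithm}

Our LP has a variable $q_{iu}$ for every type $i\in I_v$ and every $u<v$. It stands for the probability of matching $v$ to $u$, given that $v$ has type $i$. For $u<v$, and for $k\ge u$, we abbreviate
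\[
x_{uv}=x_{vu}=\sum_{i\in I_v}p_iq_{iu},
\qquad
x_u^{k}=\sum_{u'\in[k]-u}x_{uu'} .
\]
Thus $x_u^k$ is the load of $u$ after round $k$. The LP is
\begin{align}
\max\quad & \sum_{v}\sum_{i\in I_v}\sum_{u<v}p_i\,q_{iu}\,w_{iu} \notag\\
\text{s.t.}\quad & \sum_{u<v}q_{iu}\le 1 && \forall v,\ i\in I_v, \label{eq:lp1}\\
& 0\le q_{iu}\le 1-x_u^{v-1} && \forall v,\ i\in I_v,\ u<v. \label{eq:lp2}
\end{align}
The constraints imply that every load is at most one. Let $\lpopt$ be the optimal value.

\begin{observation}\label{obs:lp}
$\lpopt\ge\opt$.
\end{observation}
\begin{proof}
Let $q$ be the conditional matching probabilities of an online algorithm. The objective equals its expected gain, and \eqref{eq:lp1} clearly holds. Vertex $u$ is free before round $v$ with probability $1-x_u^{v-1}$, and this event is independent of the type of $v$. This gives~\eqref{eq:lp2}.
\end{proof}

When round $v$ is clear from the context, we write
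\[
x_u=x_u^{v-1},\qquad d_u=1-x_u,\qquad
\sigma_i=\sum_{u<v}q_{iu},\qquad \rho_{iu}=q_{iu}/d_u\in[0,1],
\]
with $\rho_{iu}=0$ if $d_u=0$. Primes denote values after the round, so $x'_u=x^v_u$ and $d'_u=1-x'_u$. The symbol $\E_i$ denotes expectation over the type of $v$.

Call a type $i$ \emph{simple} if either all $\rho_{iu}$ are in $\{0,1\}$, or exactly one of them is fractional and $\sigma_i=1$.

\begin{observation}\label{obs:simple}
After a polynomial time transformation, we may assume that all types are simple.
\end{observation}
\begin{proof}
The vector $q_i$ lies in the polytope $\{q: 0\le q\le d,\ \sum_uq_u\le1\}$. An extreme point of this polytope has at most one coordinate strictly between its bounds, and if it has one, then its coordinates sum to one. By the constructive form of Carath\'eodory's theorem, we can write $q_i$ as a convex combination of at most $n$ extreme points. Replace $i$ by one type for each of these points, with the same weights and the corresponding share of $p_i$. This changes neither the values $x_{uv}$ nor the objective. When type $i$ is realized, the algorithm draws one of its replacements itself.
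\end{proof}

\subsection{The Rounding Procedure}

We fix the constants
\[
c=\frac58,\qquad \theta=\frac{39}{40},\qquad \gamma=\frac c\theta=\frac{25}{39},\qquad s=0.58 .
\]
For each type $i$, define $t_i\in[0,1]$ and the \emph{cap} $\kappa_i$ by
\[
\sigma_i=\frac{t_i(1+t_i)}2,\qquad \kappa_i=\theta\,t_i .
\]
Since $\sigma_i\le t_i$, we have $c\sigma_i\le\gamma\kappa_i$.

\begin{definition}\label{def:rule}
Let $\mu$ be a distribution over subsets of $[v-1]$, and let $i\in I_v$. A \emph{rule of rate $c'$} for $(\mu,i)$ consists of numbers $\pi_i(M,u)\ge0$, for $M$ in the support of $\mu$ and $u<v$, such that:
\begin{itemize}
\item[(R1)] $\pi_i(M,u)\le\kappa_i\rho_{iu}$, and $\pi_i(M,u)=0$ if $u\in M$;
\item[(R2)] $\sum_u\pi_i(M,u)\le\kappa_i$ for every $M$;
\item[(R3)] $\E_{M\sim\mu}[\pi_i(M,u)]=c'q_{iu}$ for every $u$.
\end{itemize}
To \emph{apply} the rule in state $M$, we match $v$ to each $u$ with probability $\pi_i(M,u)$, and leave $v$ free with the remaining probability.
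\end{definition}

We first state the procedure using the exact distribution of the state. Section~\ref{sec:poly} replaces this distribution by samples.

\boxedtext{\textbf{Algorithm 1.} Rounding Procedure
\begin{enumerate}
\item Compute an optimal LP solution, and make all types simple.
\item For $v=1,\dots,n$:
\begin{enumerate}
\item Let $\mu$ be the distribution of the state before round $v$, over all earlier types and random choices.
\item For every $i\in I_v$, compute a rule $\pi_i$ of rate $c$ for $(\mu,i)$.
\item Observe the type $i$ of $v$, and apply $\pi_i$ in the current state.
\end{enumerate}
\end{enumerate}}

\subsection{The Analysis}

Our task is to show that the rules in Algorithm~1 always exist. We need two facts about the constants. Their proofs are elementary calculations, which we give in Section~\ref{sec:numeric}.

\begin{lemma}\label{lem:numeric}
For $t\in[0,1]$, let $\sigma=t(1+t)/2$.
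\begin{enumerate}
\item[(a)] We have $\theta t\,(1-\gamma e^{-s\sigma})\ge c\sigma$.
\item[(b)] Let $t$ be random, with mean $m>0$. Let $\chi,\tau\ge0$ satisfy
\[
m\chi\le\E[\sigma\,(t-m)^+]\qquad\text{and}\qquad m\chi\le(1-m)\tau .
\]
Then, for every $a\in[0,1]$,
\[
(1-a)\,e^{-s\tau/40}+a\,\theta m\,e^{s\chi}\le e^{-sa(1-\E[\sigma])} .
\]
\end{enumerate}
\end{lemma}

We now define our invariant. It allows an additive error $\eta\ge0$, which is zero for Algorithm~1 and will absorb the sampling error in Section~\ref{sec:poly}.

\begin{definition}\label{def:envelope}
A function $B:2^{[k]}\to\mathbb R_{\ge0}$ is an \emph{envelope at time $k$} if:
\begin{itemize}
\item[(E1)] $B(\emptyset)=\gamma$, and $\theta x_u^k\,B(S)\le B(S+u)\le B(S)$ whenever $u\notin S$;
\item[(E2)] $\hB(a)\le\gamma\exp\big(-s\sum_ua_u(1-x_u^k)\big)$ for all $a\in[0,1]^k$.
\end{itemize}
A distribution $\mu$ over subsets of $[k]$ is \emph{$\eta$-bounded at time $k$} if there is such an envelope $B$ with
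\[
\mu[T]\le B(T)+\eta\quad\text{for all }T\ne\emptyset,
\qquad\text{and}\qquad
\mu[\{u\}]\le c\,x^k_u+\eta\quad\text{for all }u .
\]
\end{definition}

For $\eta=0$, taking $a=\one_T$ in (E2) gives \eqref{eq:intro}. In the next four lemmas, we fix a round $v$ and a distribution $\mu$ that is $\eta$-bounded at time $v-1$, with envelope $B$.

A round matches at most one old vertex. So a set can be fully matched after the round only if it had at most one free vertex before. For a nonempty $T\subseteq[v-1]$, a vertex $u\in T$, and a vector $r$ with entries in $[0,1]$, define
\begin{align*}
n_u&=\Pr_{M\sim\mu}\big[T\setminus M=\{u\}\big], &
Q(r)&=\mu[T]+\sum_{u\in T}r_un_u,\\
\omega(r)&=\Big(1-\sum_{u\in T}(1-r_u)\Big)^+, &
\Delta&=\big(Q(\one)-\gamma-\eta\big)^+ .
\end{align*}
All four quantities depend on $T$. The function $Q$ is affine, the function $\omega$ is convex, and $\omega(r)\le r_u$ for every $u\in T$.

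\begin{lemma}\label{lem:core}
For every nonempty $T\subseteq[v-1]$, the following hold.
\begin{enumerate}
\item[(a)] $Q(r)-\omega(r)\Delta\le\hB\big((\one-r)\one_T\big)+\eta$ for every $r\in[0,1]^{v-1}$.
\item[(b)] If $\Delta>0$, then $n_u\ge\Delta+\gamma d_u$ for every $u\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b(\{u\})=cx_u$, and let $b(S)=B(S)$ when $|S|\ne1$. By (E1), $B(\{u\})\ge\theta\gamma x_u=cx_u$, so $b\le B$. Also, $\mu[S]\le b(S)+\eta$ for every nonempty $S$.

Consider the distributions of a random set $S\subseteq T$ that satisfy
\begin{equation}\label{eq:family}
\Pr[u\in S]=1-r_u\ \text{ for all }u\in T,
\qquad
\E[b(S)]\le\hB\big((\one-r)\one_T\big).
\end{equation}
They form a compact set, which contains the product distribution. Choose one that minimizes $\Pr[S=\emptyset]$. We claim that this minimum equals $\omega(r)$.

Suppose that both $\emptyset$ and a set $R$ with $|R|\ge2$ have positive probability, and pick $u\in R$. By (E1),
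\[
B(R-u)-B(R)\le(1-\theta x_u)B(R-u)\le(1-\theta x_u)\gamma=\gamma-cx_u .
\]
Hence $b(\{u\})+b(R-u)\le b(\emptyset)+b(R)$. Move a small amount of probability from $\emptyset$ to $\{u\}$, and the same amount from $R$ to $R-u$. This preserves \eqref{eq:family} and contradicts minimality. So either $S$ is never empty, or $|S|\le1$ always. In both cases, $\Pr[S=\emptyset]=(1-\E|S|)^+=\omega(r)$.

Since $Q$ is affine, $Q(r)=\E[Q(\one-\one_S)]$. The number $Q(\one-\one_S)$ is the probability that $T$ has at most one free vertex and $S$ has none. For $S\neq\emptyset$, it is therefore at most $\mu[S]\le b(S)+\eta$. For $S=\emptyset$, it equals $Q(\one)\le b(\emptyset)+\eta+\Delta$. Thus $Q(r)\le\E[b(S)]+\eta+\omega(r)\Delta$, and \eqref{eq:family} completes the proof.

(b) If $T$ has at most one free vertex and $T\setminus M\ne\{u\}$, then $u$ is matched. So $Q(\one)-n_u\le cx_u+\eta$. When $\Delta>0$ we have $Q(\one)=\Delta+\gamma+\eta$, and hence $n_u\ge\Delta+\gamma-cx_u\ge\Delta+\gamma d_u$.
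\end{proof}

The first consequence is that the invariant guarantees the existence of rules.

\begin{lemma}\label{lem:feasible}
If $\eta\le1/3$, then for every $i\in I_v$ there is a rule of rate $c'=(1-3\eta)c$ for $(\mu,i)$.
\end{lemma}

\begin{proof}
Build a network with a node for each state $M$ in the support of $\mu$ and a node for each $u<v$. It has an arc of capacity $\mu(M)\kappa_i$ from the source to $M$, where $\mu(M)$ is the probability of state $M$. It has an arc of capacity $\mu(M)\kappa_i\rho_{iu}$ from $M$ to each $u\notin M$, and an arc of capacity $c'q_{iu}$ from $u$ to the sink. Rules of rate $c'$ correspond to flows that saturate all arcs into the sink, with flow $\mu(M)\pi_i(M,u)$ on the arc $(M,u)$. By the max-flow min-cut theorem, such a flow exists if
\begin{equation}\label{eq:cut}
\kappa_i\cdot\E_{M\sim\mu}\Big[\min\Big\{1,\sum_{u\in T\setminus M}\rho_{iu}\Big\}\Big]\ge c'y,
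\qquad\text{where } y=\sum_{u\in T}q_{iu},
\end{equation}
for every nonempty $T\subseteq\{u:q_{iu}>0\}$. As $i$ is simple, there are two cases.

Suppose first that $T=\{u\}$ and $\rho_{iu}$ is fractional. Then $\sigma_i=1$ and $\kappa_i=\theta$. Since $c\le\gamma$ and $\eta\le1/3<1-\gamma$, vertex $u$ is free with probability at least $1-cx_u-\eta\ge\gamma d_u$. The left side of \eqref{eq:cut} is then at least $\theta\rho_{iu}\gamma d_u=cq_{iu}$.

Otherwise, some $u\in T$ has $\rho_{iu}=1$, and so $\omega(\one-\rho_i)=0$. At most one entry of $\rho_i$ is fractional, so the minimum in \eqref{eq:cut} equals one whenever $T$ has at least two free vertices. The expectation in \eqref{eq:cut} is therefore exactly $1-Q(\one-\rho_i)$. By Lemma~\ref{lem:core}(a) and (E2), this is at least $F(y)-\eta$, where $F(y)=1-\gamma e^{-sy}$. On $[0,\infty)$, the function $F$ is concave and larger than $1/3$. Using $0<y\le\sigma_i$ and Lemma~\ref{lem:numeric}(a), we get
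\[
\kappa_i\big(F(y)-\eta\big)\ge(1-3\eta)\,\kappa_iF(y)\ge(1-3\eta)\,\frac y{\sigma_i}\,\kappa_iF(\sigma_i)\ge c'y. \qedhere
\]
\end{proof}

Next we construct the envelope for time $v$. Let $m=\E_i[t_i]$, and for $u<v$ define
\[
r_u=\theta\,\E_i[\rho_{iu}],\qquad
\bar\rho_u=\frac{\E_i[t_i\rho_{iu}]}m,\qquad
r^*_u=\max\{r_u,\bar\rho_u\},
\]
with $\bar\rho_u=0$ if $m=0$. All of these numbers lie in $[0,1]$. Note that $r_ud_u=\theta x_{uv}$ and $x'_v=\E_i[\sigma_i]\le m$. For $T\subseteq[v-1]$, set
\begin{equation}\label{eq:newB}
B'(T)=\hB\big((\one-r)\one_T\big),
\qquad
B'(T+v)=\min\Big\{B'(T),\ \theta m\,\hB\big((\one-r^*)\one_T\big)\Big\}.
\end{equation}

\begin{lemma}\label{lem:envelope}
The function $B'$ is an envelope at time $v$.
\end{lemma}

\begin{proof}
\emph{Property (E1).} Clearly $B'(\emptyset)=\gamma$. Let $\tilde r$ be either $r$ or $r^*$, and let $C(T)=\hB((\one-\tilde r)\one_T)$. Take $S\subseteq[v-1]$ and an old vertex $u\notin S$. Let $R$ contain each $u'\in S$ independently with probability $1-\tilde r_{u'}$. Then
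\[
C(S)=\E[B(R)],\qquad C(S+u)=\E\big[\tilde r_uB(R)+(1-\tilde r_u)B(R+u)\big].
\]
By (E1) for $B$, the value $C(S+u)$ is at most $C(S)$, and it is at least $C(S)$ times
\[
\theta x_u+\tilde r_u(1-\theta x_u)\ge\theta x_u+r_ud_u=\theta x'_u .
\]
Both inequalities survive scaling and taking the minimum of two functions. So $B'$ satisfies (E1) for every $u<v$. For $u=v$, the upper bound holds by definition. The lower bound follows from the same kind of comparison once we know that the second term of the minimum in \eqref{eq:newB} is large enough. Indeed, $r^*\ge r$ and $\hB$ is nonincreasing, so $B'(T+v)\ge\theta mB'(T)\ge\theta x'_vB'(T)$.

\emph{Property (E2).} Fix $a\in[0,1]^{v-1}$ and $a_v\in[0,1]$. From \eqref{eq:newB},
\begin{equation}\label{eq:split}
\widehat{B'}(a,a_v)\le(1-a_v)\,\hB\big(a(\one-r)\big)+a_v\,\theta m\,\hB\big(a(\one-r^*)\big).
\end{equation}
For $u<v$ we have $d'_u=d_u-x_{uv}$, and therefore
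\[
d_u(1-r_u)=d'_u+\frac{x_{uv}}{40},
\qquad
d_u(1-r^*_u)\ge d'_u-(d_u\bar\rho_u-x_{uv})^+ .
\]
Let $\tau=\sum_{u<v}a_ux_{uv}$ and $\chi=\sum_{u<v}a_u(d_u\bar\rho_u-x_{uv})^+$. Applying (E2) for $B$ to both terms of \eqref{eq:split} gives
\[
\widehat{B'}(a,a_v)\le\gamma\exp\Big(-s\sum_{u<v}a_ud'_u\Big)\cdot\Big[(1-a_v)\,e^{-s\tau/40}+a_v\,\theta m\,e^{s\chi}\Big].
\]
It remains to bound the bracket by $e^{-sa_vd'_v}$. If $m=0$, the bracket is $1-a_v\le e^{-sa_v}$. Otherwise,
\[
m\,(d_u\bar\rho_u-x_{uv})=\E_i\big[q_{iu}(t_i-m)\big]\le\E_i\big[q_{iu}(t_i-m)^+\big]\le(1-m)\,x_{uv}.
\]
Take positive parts, multiply by $a_u\le1$, and sum over $u$. This gives $m\chi\le\E_i[\sigma_i(t_i-m)^+]$ and $m\chi\le(1-m)\tau$. Since $d'_v=1-\E_i[\sigma_i]$, Lemma~\ref{lem:numeric}(b) gives the required bound.
\end{proof}

\begin{lemma}\label{lem:step}
For each $i\in I_v$, let $\pi_i$ be a rule of rate at most $c$ for $(\mu,i)$. Let $\mu'$ be the distribution of the state obtained by drawing $M\sim\mu$, drawing an independent type $i$, and applying $\pi_i$. Then $\mu'$ is $\eta$-bounded at time $v$.
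\end{lemma}

\begin{proof}
We use the envelope $B'$. By (R3), $\mu'[\{u\}]\le\mu[\{u\}]+cx_{uv}\le cx'_u+\eta$ for every $u<v$, and
\[
\mu'[\{v\}]\le cx'_v\le\gamma\theta m=B'(\{v\}).
\]
It remains to bound $\mu'[T]$ and $\mu'[T+v]$ for a nonempty $T\subseteq[v-1]$.

Given type $i$, let $y_{iu}$ be the probability that $u$ is the only free vertex of $T$ and that $v$ is matched to it. By (R1) and (R3),
\begin{equation}\label{eq:y1}
y_{iu}\le\kappa_i\rho_{iu}n_u
\qquad\text{and}\qquad
y_{iu}\le cq_{iu}=\theta\rho_{iu}\,\gamma d_u .
\end{equation}
Using the first bound if $\Delta=0$, and the second bound with Lemma~\ref{lem:core}(b) if $\Delta>0$, we obtain
\begin{equation}\label{eq:y2}
y_{iu}\le\theta\rho_{iu}\,(n_u-\Delta).
\end{equation}

\emph{The set $T$.} By \eqref{eq:y2}, the inequality $\omega(r)\le\sum_{u\in T}r_u$, and Lemma~\ref{lem:core}(a),
\[
\mu'[T]=\mu[T]+\sum_{u\in T}\E_i[y_{iu}]\le Q(r)-\Delta\sum_{u\in T}r_u\le Q(r)-\omega(r)\Delta\le B'(T)+\eta .
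\]

\emph{The set $T+v$.} If $m=0$, then $v$ is not matched in this round and $\mu'[T+v]=0$, so assume $m>0$. Let $G_i$ be the probability that $T+v$ is fully matched after the round, given type $i$. By (R2), $G_i\le\kappa_i\mu[T]+\sum_{u\in T}y_{iu}$. We claim that
\begin{equation}\label{eq:Gi}
G_i\le\kappa_i\big(Q(\rho_i)-\omega(\rho_i)\Delta\big).
\end{equation}
There are three cases.
\begin{itemize}
\item If $\omega(\rho_i)\Delta=0$, the claim follows from the first bound in \eqref{eq:y1}.
\item If $\sigma_i=1$, then $\kappa_i=\theta$. The claim follows from \eqref{eq:y2} and $\omega(\rho_i)\le\sum_{u\in T}\rho_{iu}$.
\item Otherwise $\sigma_i<1$, so $\rho_i$ is integral. As $\omega(\rho_i)>0$, we have $\rho_{iu}=1$ for all $u\in T$. As $\Delta>0$, the right side of \eqref{eq:Gi} is $\kappa_i(Q(\one)-\Delta)=\kappa_i(\gamma+\eta)\ge c\sigma_i$. By (R3), $G_i\le c\sigma_i$.
\end{itemize}
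The vector $\bar\rho$ is the average of the vectors $\rho_i$ with weights $p_i\kappa_i/(\theta m)$. Since $Q-\omega\Delta$ is a concave function, \eqref{eq:Gi} and Lemma~\ref{lem:core}(a) give
\[
\mu'[T+v]=\E_i[G_i]\le\theta m\big(Q(\bar\rho)-\omega(\bar\rho)\Delta\big)
\le\theta m\,\hB\big((\one-\bar\rho)\one_T\big)+\eta .
\]
Replacing $\bar\rho$ by $r^*\ge\bar\rho$ can only increase the right side. We also have $\mu'[T+v]\le\mu'[T]\le B'(T)+\eta$. Hence $\mu'[T+v]\le B'(T+v)+\eta$.
\end{proof}

\begin{theorem}\label{thm:exact}
Algorithm~1 is well defined, and its expected gain is $\frac58\lpopt\ge\frac58\opt$.
\end{theorem}

\begin{proof}
The empty state is $0$-bounded at time $0$, with envelope $B(\emptyset)=\gamma$. Suppose that the distribution of the state is $0$-bounded at time $v-1$. By Lemma~\ref{lem:feasible}, the rules of round $v$ exist. By Lemma~\ref{lem:step}, the next distribution is $0$-bounded at time $v$. So the algorithm is well defined.

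The type of $v$ is independent of the state before round $v$. By (R3), the expected gain in this round is $c\sum_{i\in I_v}\sum_{u<v}p_iq_{iu}w_{iu}$. Summing over $v$ and applying Observation~\ref{obs:lp} finishes the proof.
\end{proof}

\subsection{Positive Correlation and the Limit of the LP}\label{sec:limits}

Consider a triangle with unit weights, in which every vertex has a single type. Giving each edge the value $1/2$ satisfies \eqref{eq:lp1} and \eqref{eq:lp2}.

This instance shows why the bipartite invariant of~\cite{BDM22} has to be replaced. After round~$2$, the first two vertices have load $1/2$. A rounding of ratio $c'$ matches them to each other with probability at least $c'/2$. For every $c'>1/2$, this is larger than the product of their loads.

The same instance limits what the LP can certify. Here $\lpopt=3/2$, while every matching has weight at most one. So no algorithm can guarantee more than $\frac23\lpopt$.

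\section{A Polynomial Time Implementation}\label{sec:poly}

The distribution used by Algorithm~1 may have exponential support. We instead run many copies of the process side by side, and compute the rules from their empirical distribution. One copy is the real execution. Because the copies are treated symmetrically, we never have to estimate the probability of an individual edge, which could be very small.

Fix $\eps\in(0,1)$, and let
\[
\delta=\frac{\eps}{6n},\qquad N=\big\lceil\delta^{-2}\big(n+\ln(n/\eps)\big)\big\rceil .
\]
For each type, compute a rational number $\tilde\kappa_i\in[(1-\eps/2)\kappa_i,\ \kappa_i]$.

\boxedtext{\textbf{Algorithm 2.} Rounding Procedure with Samples
\begin{enumerate}
\item Compute an optimal LP solution, make all types simple, and start $N$ copies with empty matchings.
\item For $v=1,\dots,n$:
\begin{enumerate}
\item Let $\mu$ be the empirical distribution of the states of the $N$ copies.
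\item For every $i\in I_v$, use the network from Lemma~\ref{lem:feasible}, with $\tilde\kappa_i$ in place of $\kappa_i$, to compute a rule $\pi_i$ of rate $(1-\eps)c$ for $(\mu,i)$. This computation depends on the copies only through $\mu$. If some rule does not exist, stop and match no further edges.
\item Give the first copy the real type of $v$, and draw an independent type for every other copy. Each copy applies the rule of its type in its own state, using independent randomness.
\end{enumerate}
\item The output is the matching of the first copy.
\end{enumerate}}

\begin{theorem}\label{thm:poly}
Algorithm~2 runs in time polynomial in the input size and $1/\eps$, and its expected gain is at least $\frac58(1-\eps)^2\lpopt$. In particular, running it with $\eps/2$ gives a $(5/8-\eps)$-approximation.
\end{theorem}

\begin{proof}
Each network has at most $N+n+2$ nodes, so the running time is polynomial.

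Let $\mu_k$ be the empirical distribution after round $k$. Condition on a history of the first $v-1$ rounds in which the algorithm has not stopped and $\mu_{v-1}$ is $(v-1)\delta$-bounded. Since $(v-1)\delta\le\eps/6$, Lemma~\ref{lem:feasible} and scaling give rules of rate $(1-\eps/2)c$. Multiplying them by $(1-\eps)/(1-\eps/2)\le1-\eps/2$ gives rules of rate $(1-\eps)c$ that respect the caps $\tilde\kappa_i$. So the algorithm does not stop in round $v$. The rules that it computes also satisfy Definition~\ref{def:rule}, because $\tilde\kappa_i\le\kappa_i$.

Let $\mu'$ be the distribution in Lemma~\ref{lem:step} for these rules and $\mu=\mu_{v-1}$. It is $(v-1)\delta$-bounded at time $v$. For each $T\subseteq[v]$, the value $\mu_v[T]$ is an average of $N$ conditionally independent indicators, and its conditional mean is $\mu'[T]$. By Hoeffding's inequality and a union bound, with probability at least $1-2^ne^{-2N\delta^2}$ we have $\mu_v[T]\le\mu'[T]+\delta$ for all $T$. In that case $\mu_v$ is $v\delta$-bounded. Summing over the rounds, the algorithm stops early with probability at most $n2^ne^{-2N\delta^2}\le\eps$.

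Whether round $v$ is executed is determined by the earlier rounds. Given any history in which it is executed, (R3) shows that the average gain of the copies in this round has expectation exactly
\[
(1-\eps)\,c\sum_{i\in I_v}\sum_{u<v}p_iq_{iu}w_{iu}.
\]
Hence the average total gain of the copies has expectation at least $(1-\eps)^2c\cdot\lpopt$. The real and simulated types have the same distribution, so the copies are exchangeable. The first copy therefore has the same expected gain as the average.
\end{proof}

\section{Proof of Lemma~\ref{lem:numeric}}\label{sec:numeric}

\begin{proof}[Proof of part (a)]
Since $c=\theta\gamma$, it suffices to show that
\[
f(t):=\frac{1+t}2+e^{-st(1+t)/2}\le\frac1\gamma=1.56 .
\]
Put $y=t+1/2$. As $ye^{-sy^2/2}\le(se)^{-1/2}$ for all $y$,
\[
f'(t)=\frac12-s\,e^{s/8}\,y\,e^{-sy^2/2}\ge\frac12-\sqrt s\,e^{s/8-1/2}>0.5-0.497>0 .
\]
Hence $f(t)\le f(1)=1+e^{-0.58}<1.56$.
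\end{proof}

\begin{proof}[Proof of part (b)]
If $m=1$, then $\chi=0$ and the right side equals one, so the claim holds. Assume $0<m<1$, and put
\[
z=1-m,\qquad V=\E[(1-t)^2],\qquad P=\frac{m\chi}z,\qquad g=e^{sz}-1,\qquad D=s(1-\E[\sigma]).
\]
The hypotheses say that $zP\le\E[\sigma(t-m)^+]$ and $P\le\tau$. We also have $V\le z$ and
\[
D=\frac s2(3z-V)\ge sz .
\]

\emph{Step 1: two bounds on $P$.} From $\sigma\le t$ and $(t-m)^+\le zt$ we get
\begin{equation}\label{eq:P1}
P\le\E[t^2]\le m .
\end{equation}
By convexity of the exponential, it follows that
\begin{equation}\label{eq:chord}
me^{s\chi}=me^{sz\cdot P/m}\le m+gP .
\end{equation}
For every $y\ge2z$, we have
\[
(t-m)^+=\big(z-(1-t)\big)^+\le z\Big(1-\frac{1-t}y\Big)^2,
\]
and so $P\le1-2z/y+V/y^2$. If $z\le1/2$ and $\lambda\ge s$, we may take $y=\sqrt{2\lambda z/s}$. This gives $\lambda zP\le\lambda z-\sqrt{2s\lambda}\,z^{3/2}+sV/2$. Adding $\theta m+D$, and using $3s/2-\theta=-0.105$, we obtain
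\begin{equation}\label{eq:P2}
\theta m+\lambda zP+D\le0.975+(\lambda-0.105)\,z-\sqrt{2s\lambda}\;z^{3/2}.
\end{equation}

\emph{Step 2: the main estimate.} Let $h=z^2P/7$ if $z\le0.3$, and let $h=0$ otherwise. We show that
\begin{equation}\label{eq:main}
\theta(m+gP)+D\le1+h .
\end{equation}
The function $\theta g/z$ is increasing and convex in $z$. It tends to $0.5655$ as $z\to0$, is below $0.618$ at $z=0.3$, and is below $0.657$ at $z=0.5$.
\begin{itemize}
\item \emph{Case $z\le0.3$.} We have $\theta g/z\le s+z/7$ at both ends of this interval, and hence throughout it. So $\theta gP\le szP+h$. Apply \eqref{eq:P2} with $\lambda=s$. For $\alpha,\beta>0$, the maximum of $\alpha z-\beta z^{3/2}$ over $z\ge0$ is $4\alpha^3/(27\beta^2)$. For $\alpha=0.475$ and $\beta^2=2s^2=0.6728$, this is less than $0.024$, which proves \eqref{eq:main}.

\item \emph{Case $0.3<z\le0.5$.} Here $\theta g\le0.66z$, and we apply \eqref{eq:P2} with $\lambda=0.66$. The function $0.555z-\sqrt{0.7656}\,z^{3/2}$ is decreasing for $z\ge0.18$, and it is less than $0.023$ at $z=0.3$. This proves \eqref{eq:main}.

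\item \emph{Case $z>0.5$.} Here $\theta g\ge\theta(e^{0.29}-1)>s/2$. We write $D=s-\frac s2(m+\E[t^2])$ and use both inequalities in \eqref{eq:P1}:
\[
\theta(m+gP)+D\le\theta m+\Big(\theta g-\frac s2\Big)\E[t^2]+s-\frac{sm}2\le\theta me^{sz}+sz\le(1-z)e^{sz}+sz .
\]
The last expression is less than $0.96$ at $z=0.5$. For $z\ge0.5$, its derivative is $e^{sz}(s(1-z)-1)+s\le-0.71+0.58<0$. This proves \eqref{eq:main}.
\end{itemize}

\emph{Step 3: absorbing $h$.} We claim that
\begin{equation}\label{eq:h}
h\le1-e^{-s\tau/40}\qquad\text{and}\qquad h\le e^{-D}-1+D .
\end{equation}
Only the case $z\le0.3$ needs an argument. Since $P\le\min\{1,\tau\}$, we have
\[
h\le0.013P\le1-e^{-0.0145P}\le1-e^{-s\tau/40}.
\]
The function $\psi(y)=e^{-y}-1+y$ is increasing for $y\ge0$, and $D\ge sz$. Hence
\[
\psi(D)\ge\frac{(sz)^2}2\Big(1-\frac{sz}3\Big)\ge0.158z^2\ge h .
\]

Finally, $\psi(y)/y^2=\int_0^1(1-\xi)e^{-\xi y}\,d\xi$ is decreasing in $y$, so $\psi(aD)\ge a^2\psi(D)$. Combining \eqref{eq:chord}, \eqref{eq:main} and \eqref{eq:h} with $2a-1\le a^2$, we conclude that
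\begin{align*}
(1-a)\,e^{-s\tau/40}+a\,\theta m\,e^{s\chi}
&\le(1-a)(1-h)+a(1-D+h)\\
&=1-aD+(2a-1)h\\
&\le1-aD+a^2\psi(D)\\
&\le1-aD+\psi(aD)=e^{-aD}. \qedhere
\end{align*}
\end{proof}

\end{document}
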